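\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}

\title{Nearly Optimal Sparsifiers for Sums of Submodular Functions\\ via Resparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sparsifier of a sum $F=f_1+\dots+f_m$ of nonnegative submodular functions on $n$ elements is a reweighted subset of the terms whose sum is within a factor $1\pm\eps$ of $F$ on every set. Such sums, also called submodular hypergraphs, include the cut functions of directed graphs and hypergraphs. Kenneth and Krauthgamer showed that $O(n^3\eps^{-2})$ terms always suffice, while directed graphs can require $\Omega(n^2)$. We show that the correct exponent is $2$: every such sum has a sparsifier with $O(n^2\eps^{-2}\log n)$ terms. For $\eps\ge n^{-1/2}$, this is optimal up to the factor $\log n$.

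The sparsifier is found by a polynomial-time algorithm that reads the terms in one pass and never holds more than $O(n^2\eps^{-2}\log n)$ of them. We analyze it by carrying the resparsification game of Kyng, Pachocki, Peng and Sachdeva over from matrices to submodular functions. The role of leverage scores is played by new scores derived from the lexicographically optimal bases of $2n+2$ polymatroids.
\end{abstract}

\section{Introduction}

\paragraph{Submodular Sparsifiers.}
Let $U$ be a set of $n$ elements. A function $f:2^U\to\mathbb R_{\ge0}$ is submodular if $f(S\cup S')+f(S\cap S')\le f(S)+f(S')$ for all $S,S'\subseteq U$. The cut function of a graph is a sum of such functions, one for each edge. Bencz\'ur and Karger~\cite{BK96} showed that $O(n\eps^{-2}\log n)$ reweighted edges of an undirected graph preserve all of its cuts up to a factor $1\pm\eps$. Chen, Khanna and Nagda~\cite{CKN20} obtained the same bound for undirected hypergraphs.

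If each hyperedge may charge an arbitrary nonnegative submodular cost for the way it is split, we get a \emph{submodular hypergraph}~\cite{LM18}. This is the same thing as a sum $F=\sum_{e=1}^m f_e$ of nonnegative submodular functions. Rafiey and Yoshida~\cite{RY22} studied the sparsification of such sums, and several special cases are now well understood. Jambulapati, Lee, Liu and Sidford~\cite{JLLS23} showed that $\widetilde O(n\eps^{-2})$ terms suffice when every $f_e$ is symmetric, and Khanna, Putterman and Sudan~\cite{KPS24} extended this to monotone terms. For directed hypergraphs, Oko, Sakaue and Tanigawa~\cite{OST23} obtained $O(n^2\eps^{-2}\log^3(n/\eps))$ terms, which Liu and Zhang~\cite{LZ26} recently improved to $O(n^2\eps^{-2}\log n)$. A quadratic dependence on $n$ is necessary here, since no edge of a complete bipartite graph directed from left to right can be dropped.

For general submodular terms, Kenneth and Krauthgamer~\cite{KK24} proved a bound of $O(n^3\eps^{-2})$ and left open the gap between $n^2$ and $n^3$. To our knowledge, theirs is still the best upper bound. They measure the importance of a term by its minimum cuts between pairs of elements. These importances add up to $O(n^2)$, and a union bound over the $2^n$ sets costs a further factor of $n$.

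\paragraph{Streaming algorithms.}
When the terms arrive one at a time, a natural algorithm keeps a buffer and sparsifies it whenever it fills up, as Kelner and Levin~\cite{KL13} did for graphs. The rounds of sampling then depend on one another, and adding up their errors loses a factor that grows with the length of the stream. Merge-and-reduce limits the loss to $\poly(\log m)$, and for hypergraphs it has been reduced to $\poly(\log\log m)$~\cite{CWXZ25}. For sums of rank-one matrices, Kyng, Pachocki, Peng and Sachdeva~\cite{KPPS17} showed that there is no loss at all. They treat the entire run as one martingale, driven by an adversary who may resample any term as long as its weight stays below a cap set by its leverage score.

\subsection{Our Results: Sparsifiers of Nearly Quadratic Size.}
Two things are needed to play this game with submodular terms. The first is a replacement for matrix concentration, that is, a way to control all $2^n$ sets at a logarithmic price. The second is a replacement for leverage scores that can be estimated from the buffer alone. We define scores that serve both purposes, and obtain the following result.

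\begin{theorem}[Submodular Sparsification]\label{thm:main}
For all $\eps\in(0,1/2]$, the algorithm \textsc{SubmodularSparsify}, given nonnegative submodular functions $f_1,\dots,f_m$ on $n\ge2$ elements by value oracles, outputs weights $w_e\ge0$ of which $O(n^2\eps^{-2}\log n)$ are nonzero. With probability $1-\frac1{\poly(n)}$,
\[
(1-\eps)\sum_e f_e(S)\le\sum_e w_ef_e(S)\le(1+\eps)\sum_e f_e(S)\qquad\text{for all }S\subseteq U.
\]
The algorithm makes one pass over the terms, holds $O(n^2\eps^{-2}\log n)$ of them at any time, and uses $m\cdot\poly(n,1/\eps)$ arithmetic operations and oracle calls in expectation.
\end{theorem}

The size does not depend on $m$, on the arity of the terms, or on the range of their values. It matches the bound of~\cite{LZ26} for the special case of directed hypergraphs. A short argument shows that it is nearly tight in both $n$ and $\eps$.

\begin{theorem}\label{thm:lower}
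For $n\ge4$ and $n^{-1/2}\le\eps\le1/2$, there is a sum of nonnegative submodular functions on $n$ elements, each depending on three elements, all of whose $(1\pm\eps)$-sparsifiers have $\Omega(n^2\eps^{-2})$ terms.
\end{theorem}

Figure~\ref{fig:previous} in Section~\ref{sec:lower} compares these results with earlier ones. We do not determine whether the factor $\log n$ is needed. Also, the results of~\cite{OST23,LZ26} hold for spectral sparsifiers, whereas ours concern values on sets. As in~\cite{KPPS17}, the stream is fixed in advance.

\paragraph{Framework and Techniques.}
We first replace each term $f_e$ by the function $h_e(A,B)$, the minimum of $f_e$ over sets that contain $A$ and avoid $B$. The values used in~\cite{KK24} are those where $A$ and $B$ are singletons. Unlike $f_e$, the function $h_e$ is monotone. Let $H=\sum_e h_e$. For each element $v$, the function $H(\cdot,\{v\})$ is a polymatroid, and its lexicographically optimal base assigns a \emph{strength} $\kappa(u,v)$ to each other element $u$. This is similar in spirit to the strengths of~\cite{BK96} and of Quanrud~\cite{Qua24}.

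The main structural fact is that
\[
\sum_{u\in A}\max_{v\in B}\kappa(u,v)\le H(A,B).
\]
So only a few elements of $A$ are strongly tied to $B$, and only a few elements of $B$ are strongly tied to $A$. We define scores $\tau_e$ with sum $O(n^2)$ such that, for every $t$, some $2t$ of these elements determine every $h_e(A,B)$ up to an error of $\tau_eH(A,B)/t$. Letting $t$ double gives a chain of approximations whose coarse steps have short descriptions. Chaining arguments of other kinds underlie~\cite{JLLS23,OST23,LZ26}.

We then use the main idea of~\cite{KPPS17}, which is to charge all stages of a process to a single telescoping budget. Across rounds of sampling, each step of the chain is followed by one martingale, whose deviation is no larger than for a single round. Across steps of the chain, both the increments and the description lengths sum to $O(H(A,B))$ after scaling, so the number of steps costs nothing either. The same martingales show that the strengths at most double during the game. This is what makes scores computed from the buffer safe to use.

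\section{Preliminaries}\label{sec:prelim}
We fix a constant $c\ge1$, and say that an event holds with high probability if it fails with probability at most $n^{-c}$. For a vector $x$ and a set $X$, we write $x(X)=\sum_{u\in X}x_u$. We often write $v$ for $\{v\}$. A submodular function can be minimized with polynomially many arithmetic operations and oracle calls~\cite{IFF01}.

\paragraph{Linking Functions.}
Add a dummy element $*$ to the ground set, and let $V=U\cup\{*\}$ and $N=|V|=n+1$. A pair $(A,B)$ of subsets of $V$ is \emph{admissible} if $A\cap B\subseteq\{*\}$. The inequality in the next definition is the one satisfied by Schrijver's linking systems~\cite{Sch79}.

\begin{definition}[Linking function]
A real function $h$ on admissible pairs is a \emph{linking function} if it vanishes when either argument is empty, is nondecreasing in each argument, and satisfies
\begin{equation}\label{eq:link}
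h(A\cup A',B\cap B')+h(A\cap A',B\cup B')\le h(A,B)+h(A',B')
\end{equation}
for all admissible $(A,B)$ and $(A',B')$.
\end{definition}

The two pairs on the left of~\eqref{eq:link} are again admissible. Linking functions are closed under nonnegative combinations, and under the transposition $h^\top(A,B)=h(B,A)$. Taking $B=B'$ or $A=A'$ shows that $h$ is submodular, and hence subadditive, in each argument. Taking $A'\subseteq A$ and $B'\subseteq B$ shows that marginal values in one argument grow with the other:
\begin{equation}\label{eq:marg}
h(A,B')-h(A',B')\le h(A,B)-h(A',B).
\end{equation}

Given a nonnegative submodular $f$, let $h_f(A,B)=0$ if $A$ or $B$ is empty, and otherwise let
\[
h_f(A,B)=\min\{f(S):A\setminus\{*\}\subseteq S\subseteq U\setminus B\}.
\]
One submodular minimization evaluates $h_f$, and $f$ is recovered as
\begin{equation}\label{eq:recover}
f(S)=h_f\big(S\cup\{*\},(U\setminus S)\cup\{*\}\big).
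\end{equation}

\begin{lemma}\label{lem:hf}
$h_f$ is a linking function.
\end{lemma}
\begin{proof}
Enlarging a nonempty argument shrinks the range of the minimum, and $f\ge0$, so $h_f$ is nondecreasing. If $A$ or $B$ is empty, then one term on the left of~\eqref{eq:link} vanishes and the other is at most $h_f(A',B')$. The case where $A'$ or $B'$ is empty is symmetric. Otherwise, let $S$ and $S'$ attain $h_f(A,B)$ and $h_f(A',B')$. The two terms on the left are at most $f(S\cup S')$ and $f(S\cap S')$, and their sum is at most $f(S)+f(S')$.
\end{proof}

\paragraph{Lexicographically Optimal Bases.}
A \emph{polymatroid} on a finite set $E$ is a nondecreasing submodular function $\rho$ on $2^E$ with $\rho(\emptyset)=0$. We use the following theorem of Fujishige~\cite{Fuj80}.

\begin{theorem}[Lexicographically optimal base]\label{thm:fuj}
For every polymatroid $\rho$ on $E$, there is a unique $\kappa\in\mathbb R^E_{\ge0}$ such that
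\begin{enumerate}
\item $\kappa(X)\le\rho(X)$ for all $X\subseteq E$, and
\item for all $\theta\ge0$, the set $L(\theta)=\{u:\kappa_u\le\theta\}$ satisfies $\kappa(L(\theta))=\rho(L(\theta))$.
\end{enumerate}
It can be computed with $O(|E|)$ submodular minimizations.
\end{theorem}

Call a set $X\subseteq E$ \emph{$\theta$-light} for $\rho$ if $\rho(X)-\rho(X\setminus D)\le\theta|D|$ for all $D\subseteq X$. The following standard consequence is how we will compare two such bases.

\begin{lemma}\label{lem:light}
For $\theta\ge0$, the set $L(\theta)$ is $\theta$-light and contains every $\theta$-light set.
\end{lemma}
\begin{proof}
Let $L=L(\theta)$. For $D\subseteq L$, we have $\rho(L)-\rho(L\setminus D)\le\kappa(L)-\kappa(L\setminus D)\le\theta|D|$. If $X$ is $\theta$-light and $D=X\setminus L$ is nonempty, then
\[
\theta|D|<\kappa(L\cup X)-\kappa(L)\le\rho(L\cup X)-\rho(L)\le\rho(X)-\rho(X\setminus D)\le\theta|D|,
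\]
a contradiction.
\end{proof}

\paragraph{Martingale Concentration.}
The only probabilistic tool needed for the upper bound is the following.

\begin{theorem}[Ville's inequality]\label{thm:ville}
If $M_0,M_1,\dots$ is a nonnegative martingale and $M_0>0$ is deterministic, then for all $x>0$ we have $\mathbf P[\exists t:M_t\ge e^xM_0]\le e^{-x}$.
\end{theorem}

\section{Scores for Submodular Sums}\label{sec:scores}
This section is deterministic. We define the scores, and show that they give every admissible pair a chain of approximations with short descriptions.

\paragraph{Strengths and Scores.}
Let $H$ be a linking function and let $B\subseteq V$. Then $H(\cdot,B)$ is a polymatroid on $V_B=V\setminus(B\cap U)$. We write $\kappa^H(u,B)$, for $u\in V_B$, for the entries of its lexicographically optimal base, and call them \emph{strengths}. Let $L^H_B(\theta)=\{u\in V_B:\kappa^H(u,B)\le\theta\}$. For a linking function $h$, define
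\[
\sigma(h;H)=\sum_{v\in V}\int_0^\infty h\big(L^H_v(\theta),v\big)\frac{d\theta}{\theta^2},
\qquad
\tau(h;H)=\sigma(h;H)+\sigma(h^\top;H^\top).
\]
We call $\tau(h;H)$ the \emph{score} of $h$ with respect to $H$. It is linear in $h$. Each $L_v^H(\theta)$ changes at most $N$ times as $\theta$ grows, so the integrals reduce to finite sums.

\begin{theorem}[Chains]\label{thm:chain}
Let $H=\sum_e h_e$ be a sum of linking functions, and let $\tau_e=\tau(h_e;H)$. Then $\sum_e\tau_e\le2N^2$. Moreover, let $(A,B)$ be admissible with $H(A,B)>0$, and put $\theta_j=2^{-j}H(A,B)$. There are sets
\[
\emptyset=A_0\subseteq A_1\subseteq\dots\subseteq A_J\subseteq A,\qquad
\emptyset=B_0\subseteq B_1\subseteq\dots\subseteq B_J\subseteq B
\]
such that
\begin{enumerate}
\item $0\le h_e(A,B)-h_e(A_j,B_j)\le\theta_j\tau_e$ for all $e$ and $j$;
\item $h_e(A_J,B_J)=h_e(A,B)$ for all $e$;
\item $\sum_{j=1}^J\theta_{j-1}\big(|A_j|+|B_j|\big)\le8H(A,B)$.
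\end{enumerate}
\end{theorem}

Taking $j=0$ gives $h_e(A,B)\le\tau_eH(A,B)$, which also holds trivially when $H(A,B)=0$.

We need two lemmas. The first is a monotonicity statement of the kind studied by Topkis~\cite{Top78}. It is where we use the full inequality~\eqref{eq:link}, as opposed to submodularity in each argument separately.

\begin{lemma}\label{lem:mono}
Suppose that $H'$ and $H-H'$ are linking functions and $B'\subseteq B$. Then $\kappa^{H'}(u,B')\le\kappa^H(u,B)$ for all $u\in V_B$.
\end{lemma}
\begin{proof}
Let $\theta=\kappa^H(u,B)$ and $X=L^H_B(\theta)$, so that $u\in X\subseteq V_B\subseteq V_{B'}$. For $D\subseteq X$,
\[
H'(X,B')-H'(X\setminus D,B')\le H'(X,B)-H'(X\setminus D,B)\le H(X,B)-H(X\setminus D,B)\le\theta|D|.
\]
The three inequalities follow from~\eqref{eq:marg}, the monotonicity of $H-H'$, and Lemma~\ref{lem:light}. Thus $X$ is $\theta$-light for $H'(\cdot,B')$, and Lemma~\ref{lem:light} gives $\kappa^{H'}(u,B')\le\theta$.
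\end{proof}

\begin{lemma}\label{lem:score}
Let $h$, $H$ and $H'$ be linking functions.
\begin{enumerate}
\item $\sigma(H;H)\le N^2$.
\item $\sum_{v\in V}h(L^H_v(\theta),v)\le\theta\,\sigma(h;H)$ for all $\theta>0$.
\item If $\kappa^{H'}(u,v)\le2\kappa^H(u,v)$ for all $v\in V$ and $u\in V_v$, then $\sigma(h;H)\le2\sigma(h;H')$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:fuj}, $H(L^H_v(\theta),v)$ is the sum of those strengths $\kappa^H(u,v)$ that are at most $\theta$. A positive strength $\kappa$ therefore contributes $\int_\kappa^\infty\kappa\,\theta^{-2}d\theta=1$ to $\sigma(H;H)$, and a zero strength contributes nothing. This proves Part~1. Part~2 holds because $h(L^H_v(\theta),v)$ is nonnegative and nondecreasing in $\theta$, and $\int_\theta^\infty s^{-2}ds=1/\theta$. In Part~3 we have $L^H_v(\theta)\subseteq L^{H'}_v(2\theta)$, and the claim follows by substituting $s=2\theta$ in each integral.
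\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
By linearity and Part~1 of Lemma~\ref{lem:score}, $\sum_e\tau_e=\tau(H;H)\le2N^2$.

For $u\in A$ let $y_u=\kappa^H(u,B)$, and for $v\in B$ let $z_v=\kappa^{H^\top}(v,A)$. Theorem~\ref{thm:fuj} gives
\begin{equation}\label{eq:budget}
y(A)\le H(A,B)\qquad\text{and}\qquad z(B)\le H(A,B).
\end{equation}
For every $j\ge0$, define $A_j=\{u\in A:y_u>\theta_j\}$ and $B_j=\{v\in B:z_v>\theta_j\}$. These sets increase with $j$, and $A_0=B_0=\emptyset$ by~\eqref{eq:budget}.

If $u\in A\setminus A_j$ and $v\in B$, then $\kappa^H(u,v)\le y_u\le\theta_j$ by Lemma~\ref{lem:mono}. So $A\setminus A_j\subseteq L^H_v(\theta_j)$ for every $v\in B$. Subadditivity in the second argument and Part~2 of Lemma~\ref{lem:score} give
\[
h_e(A\setminus A_j,B)\le\sum_{v\in B}h_e(A\setminus A_j,v)\le\sum_{v\in B}h_e\big(L^H_v(\theta_j),v\big)\le\theta_j\,\sigma(h_e;H).
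\]
The same argument for the transposes gives $h_e(A,B\setminus B_j)\le\theta_j\,\sigma(h_e^\top;H^\top)$. By subadditivity and monotonicity,
\[
h_e(A_j,B_j)\le h_e(A,B)\le h_e(A_j,B_j)+h_e(A,B\setminus B_j)+h_e(A\setminus A_j,B).
\]
This proves Part~1 for every $j\ge0$. The sets $A_j$ and $B_j$ are constant from some index $J$ on, while $\theta_j\to0$. This proves Part~2.

Finally, an element $u\in A$ contributes $2\sum_{j\ge1:\,\theta_j<y_u}\theta_j\le4y_u$ to the sum in Part~3. Likewise, $v\in B$ contributes at most $4z_v$. Part~3 now follows from~\eqref{eq:budget}.
\end{proof}

\section{A Resparsification Game for Submodular Sums}\label{sec:game}
We now adapt the game of~\cite{KPPS17}. The moves are the same as there, with $\tau_e$ in place of the leverage score. Our adversary has one additional way to win, by inflating a strength.

\paragraph{The Game.}
Fix $\eps\in(0,1/2]$ and linking functions $h_1,\dots,h_m$. Let $H=\sum_eh_e$ and $\tau_e=\tau(h_e;H)$, and set
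\[
\Lambda=(c+4)\ln(4N),\qquad\alpha=32\Lambda\eps^{-2}.
\]
All weights $w_e$ start at $1$, and we write $H_w=\sum_ew_eh_e$. The adversary sees the whole history, and may stop at any time. Each move has two steps:
\begin{enumerate}
\item The adversary names a term $e$ and a probability $p\in(0,1]$ such that $\frac{w_e}{p}\tau_e\le\frac1\alpha$.
\item A fresh coin replaces $w_e$ by $w_e/p$ with probability $p$, and by $0$ otherwise.
\end{enumerate}
The adversary wins if either of the following conditions is ever violated:
\begin{enumerate}
\item[(I)] $|H_w(A,B)-H(A,B)|\le\eps H(A,B)$ for all admissible $(A,B)$.
\item[(II)] $\kappa^{H_w}(u,v)\le2\kappa^H(u,v)$ and $\kappa^{H_w^\top}(u,v)\le2\kappa^{H^\top}(u,v)$ for all $v\in V$ and $u\in V_v$.
\end{enumerate}

\begin{theorem}\label{thm:game}
Every adversary wins with probability at most $n^{-c}$.
\end{theorem}

Sampling each term once, with probability $\min\{1,\alpha\tau_e\}$, is one possible strategy. (Terms with $\tau_e=0$ vanish identically and can be dropped.) It keeps at most $2\alpha N^2$ terms in expectation, so this special case already shows that small sparsifiers exist. General strategies are needed for the one-pass algorithm.

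\subsection{Bounding the Deviation in a Fixed Direction}
We first show that a fixed linear function of the weights is as well concentrated over the whole game as after one round of sampling. In~\cite{KPPS17}, the corresponding step telescopes the variances of the moves and applies Freedman's inequality. Since our quantities are scalars, we can use a product that is affine in each weight, as in analyses of dependent rounding~\cite{Sri01}.

\begin{lemma}\label{lem:direction}
Fix $r,x>0$, $\eta\in(0,1]$, and a vector $d$ with $0\le d_e\le r\tau_e$ for all $e$. With probability at least $1-2e^{-x}$, at all times in the game,
\[
\Big|\sum_e(w_e-1)d_e\Big|\le\eta\sum_ed_e+\frac{rx}{\alpha\eta}.
\]
\end{lemma}
\begin{proof}
A term with $\tau_e=0$ has $d_e=0$, and a term with $\alpha\tau_e>1$ can never be named. Neither contributes to the left side, so we let sums and products range over the remaining terms only. For these, put $b_e=1/(\alpha\tau_e)$ and $R=r/\alpha$. Then $0\le w_e\le b_e$ at all times, and $b_ed_e\le R$.

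For $\gamma\in\{\eta/R,-\eta/R\}$, define
\[
M=\prod_e\Big(1+\frac{w_e}{b_e}\big(\exp(\gamma b_ed_e)-1\big)\Big).
\]
Each factor is a convex combination of $1$ and $\exp(\gamma b_ed_e)$. By convexity of the exponential, $M\ge\exp(\gamma\sum_ew_ed_e)>0$. A move changes one weight and preserves its expectation, and $M$ is affine in that weight. Hence $M$ is a martingale. Since $|\gamma|b_ed_e\le1$, and $\exp(s)-1\le s+s^2$ for $|s|\le1$, its initial value satisfies
\[
M_0\le\exp\Big(\sum_e\big(\gamma d_e+\gamma^2b_ed_e^2\big)\Big)\le\exp\Big((\gamma+\gamma^2R)\sum_ed_e\Big).
\]
By Theorem~\ref{thm:ville}, with probability at least $1-e^{-x}$ we have $\gamma\sum_e(w_e-1)d_e\le\gamma^2R\sum_ed_e+x$ at all times. Divide by $|\gamma|$ and take a union bound over the two signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
We apply Lemma~\ref{lem:direction} to two families of vectors. Both depend only on $h_1,\dots,h_m$.

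\emph{Condition (I).} A \emph{step} consists of admissible pairs $(A',B')$ and $(A'',B'')$ with $A'\subseteq A''$ and $B'\subseteq B''$. Its size is $k=|A''|+|B''|$, and its vector is
\[
d_e=h_e(A'',B'')-h_e(A',B')\ge0.
\]
A step is specified by listing its $k$ elements, each with its side and with whether it lies in the smaller pair. So there are at most $(4N)^k$ steps of size $k$. For each step with $d\ne0$, let $r$ be the least number with $d_e\le r\tau_e$ for all $e$. It exists because $d_e\le\tau_eH(A'',B'')$. Apply Lemma~\ref{lem:direction} with this $r$, with $\eta=\eps/2$, and with $x=k\Lambda$. Suppose that none of these applications fails.

Fix an admissible $(A,B)$. If $H(A,B)=0$, then $H_w(A,B)=0$ as well. Otherwise, take the chain of Theorem~\ref{thm:chain}. Let $d^j$ be the vector of the step from $(A_{j-1},B_{j-1})$ to $(A_j,B_j)$, and let $k_j=|A_j|+|B_j|$. Part~1 of the theorem gives
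\[
d^j_e\le h_e(A,B)-h_e(A_{j-1},B_{j-1})\le\theta_{j-1}\tau_e,
\]
so this step has $d^j=0$ or $r\le\theta_{j-1}$. Part~2 gives $\sum_jd^j_e=h_e(A,B)$. Together with Part~3, we get that at all times,
\[
|H_w(A,B)-H(A,B)|\le\sum_{j=1}^J\Big(\frac\eps2\sum_ed^j_e+\frac{2\theta_{j-1}k_j\Lambda}{\alpha\eps}\Big)
\le\Big(\frac\eps2+\frac{16\Lambda}{\alpha\eps}\Big)H(A,B)=\eps H(A,B).
\]

\emph{Condition (II).} We treat $H$; the argument for $H^\top$ is the same. Fix $v\in V$ and a positive value $\theta$ taken by $\kappa^H(\cdot,v)$, and let $L=L^H_v(\theta)$. For each nonempty $D\subseteq L$, consider the vector
\[
d_e=h_e(L,v)-h_e(L\setminus D,v).
\]
We have $0\le d_e\le\theta\tau_e$ by Part~2 of Lemma~\ref{lem:score}, and $\sum_ed_e\le\theta|D|$ by Lemma~\ref{lem:light}. Apply Lemma~\ref{lem:direction} with $r=\theta$, $\eta=1/2$ and $x=|D|\Lambda$. If none of these applications fails, then at all times and for all $D$,
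\[
H_w(L,v)-H_w(L\setminus D,v)\le\frac32\theta|D|+\frac{2\Lambda}{\alpha}\theta|D|\le2\theta|D|.
\]
So $L$ is $2\theta$-light for $H_w(\cdot,v)$, and $\kappa^{H_w}(u,v)\le2\theta$ for all $u\in L$ by Lemma~\ref{lem:light}. This gives (II) for positive strengths. For zero strengths, note that $H(L^H_v(0),v)=0$ by Theorem~\ref{thm:fuj}. Hence $H_w(L^H_v(0),v)=0$, and these strengths remain zero.

\emph{Union bound.} Counting both $H$ and $H^\top$, the second family has at most $2N^{k+2}$ members with $|D|=k$. The total failure probability is therefore at most
\[
\sum_{k\ge1}2\big((4N)^k+2N^{k+2}\big)e^{-k\Lambda}\le\sum_{k\ge1}2(4N)^{2-k(c+3)}\le4(4N)^{-(c+1)}\le n^{-c}.\qedhere
\]
\end{proof}

\subsection{Application to Streaming Sparsification}
The algorithm is given in Figure~\ref{fig:alg}. Whenever its buffer overflows, it resamples the term that has the lowest weighted score with respect to the buffer. It never learns the true scores $\tau_e$, which depend on terms that have not yet arrived.

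\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{5in}
$w=\textsc{SubmodularSparsify}(f_1,\dots,f_m,\eps)$, where the $f_e$ are nonnegative submodular functions on $n$ elements, and $h_e$ denotes $h_{f_e}$.
\begin{enumerate}
\item Set $K\leftarrow\lceil8\alpha N^2\rceil$, with $\alpha$ as in the game, and $T\leftarrow\emptyset$.
\item For $i=1,\dots,m$:
\begin{enumerate}
\item Add $i$ to $T$, with $w_i\leftarrow1$.
\item While $|T|>K$:
\begin{enumerate}
\item Let $\widetilde H=\sum_{e\in T}w_eh_e$. Find $e\in T$ minimizing $w_e\,\tau(h_e;\widetilde H)$.
\item Flip a fair coin. On heads, double $w_e$. On tails, set $w_e\leftarrow0$ and remove $e$ from $T$.
\end{enumerate}
\end{enumerate}
\item Return the terms in $T$ with their weights.
\end{enumerate}
\end{minipage}}
\caption{The one-pass algorithm for submodular sums.}\label{fig:alg}
\end{figure}

\begin{lemma}\label{lem:stream}
With high probability, the weights returned by \textsc{SubmodularSparsify} satisfy Condition~(I).
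\end{lemma}
\begin{proof}
Play the game on $h_1,\dots,h_m$, which are linking functions by Lemma~\ref{lem:hf}. Terms that have not yet arrived keep weight $1$. The adversary copies each choice of the algorithm with $p=1/2$, using the same coin, and stops if that move would be illegal. By Theorem~\ref{thm:game}, with high probability Conditions~(I) and~(II) hold throughout this game. It suffices to show that on this event every move of the algorithm is legal.

Suppose that all earlier moves were legal, and that the algorithm now picks $e$. The difference $H_w-\widetilde H$ is the sum of the terms that have not arrived, so it is a linking function. By Lemma~\ref{lem:mono} and Condition~(II),
\[
\kappa^{\widetilde H}(u,v)\le\kappa^{H_w}(u,v)\le2\kappa^H(u,v)\qquad\text{for all }v\in V,\ u\in V_v,
\]
and the same holds for the transposes. Part~3 of Lemma~\ref{lem:score} gives $\tau_e\le2\tau(h_e;\widetilde H)$. By Part~1 of that lemma, the weighted scores in the buffer sum to $\tau(\widetilde H;\widetilde H)\le2N^2$. As $e$ has the smallest of more than $K$ of them,
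\[
\frac{w_e}{p}\tau_e\le4w_e\,\tau(h_e;\widetilde H)\le\frac{8N^2}{K}\le\frac1\alpha.
\]
So the move is legal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The approximation guarantee follows from Lemma~\ref{lem:stream} and~\eqref{eq:recover}. The buffer never holds more than $K+1=O(n^2\eps^{-2}\log n)$ terms.

Each iteration of the inner loop removes a term with probability $1/2$, so the expected number of iterations is at most $2m$. An iteration computes the lexicographically optimal bases of the $2N$ polymatroids $\widetilde H(\cdot,v)$ and $\widetilde H^\top(\cdot,v)$. By Theorem~\ref{thm:fuj}, this takes $O(N^2)$ submodular minimizations, in which each evaluation of $\widetilde H$ takes $K+1$ minimizations of single terms. Given the bases, each score requires $O(N^2)$ evaluations of $h_e$. Thus an iteration uses $\poly(n,1/\eps)$ operations and oracle calls.
\end{proof}

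\section{A Nearly Matching Lower Bound}\label{sec:lower}
Figure~\ref{fig:previous} places our upper bound among earlier ones. On the other side, a lower bound of $\Omega(n^2\eps^{-1})$ for directed hypergraphs appears in~\cite{OST23}, and $\Omega(n\eps^{-2})$ is known for undirected graphs~\cite{ACKQWZ16}. We prove Theorem~\ref{thm:lower} by attaching $\Omega(n)$ different heads to a standard hard instance for graphs, a disjoint union of complete bipartite graphs of degree $\Theta(\eps^{-2})$.

\begin{figure}[ht]
\centering
\begin{tabular}{c|c|c}
Class of terms & Reference & Sparsifier size\\\hline
Undirected hyperedges & \cite{CKN20} & $O(n\eps^{-2}\log n)$\\
Symmetric, or monotone & \cite{JLLS23,KPS24} & $\widetilde O(n\eps^{-2})$\\\hline
Directed hyperedges & \cite{OST23} & $O(n^2\eps^{-2}\log^3(n/\eps))$\\
Directed hyperedges & \cite{LZ26} & $O(n^2\eps^{-2}\log n)$\\\hline
All nonnegative submodular & \cite{KK24} & $O(n^3\eps^{-2})$\\
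All nonnegative submodular & This paper & $O(n^2\eps^{-2}\log n)$
\end{tabular}
\caption{Some size bounds for sparsifiers of submodular sums.}\label{fig:previous}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k=\max\{1,\lfloor1/(600\eps^2)\rfloor\}$, so that $k=\Theta(\eps^{-2})$ and $k\le n/4$. Let $q=\lfloor n/(4k)\rfloor$. Choose disjoint sets $W,P_1,Q_1,\dots,P_q,Q_q\subseteq U$ with $|W|=\lfloor n/2\rfloor$ and $|P_i|=|Q_i|=k$. For each $v\in W$, $i\le q$ and $(a,b)\in P_i\times Q_i$, include the term
\[
f_{v,a,b}(S)=\mathbf 1\big[v\notin S\text{ and }\{a,b\}\cap S\ne\emptyset\big].
\]
This is the cut function of a directed hyperedge, so it is submodular. The terms form $|W|q$ groups of size $k^2$, one for each $(v,i)$. We show that a sparsifier keeps at least half of every group, and hence $\Omega(n^2k)$ terms in total.

Fix $(v,i)$. On a set $S=X\cup Y\cup(W\setminus\{v\})$ with $X\subseteq P_i$ and $Y\subseteq Q_i$, all terms outside this group vanish. If $k=1$, this shows that the single term in the group must be kept. So assume $k\ge2$, in which case $k\le1/(600\eps^2)$.

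Let $Z$ be the $k\times k$ matrix with $Z_{ab}=w_{v,a,b}-1$. The guarantee for $S$ says that the entries of $Z$ outside $(P_i\setminus X)\times(Q_i\setminus Y)$ sum to at most $\eps k^2$ in absolute value. Comparing with the case $X=P_i$, we see that every submatrix of $Z$ has sum at most $2\eps k^2$ in absolute value. Thus $x^\top Zy\le8\eps k^2$ for all sign vectors $x$ and $y$.

Let $t_a\le k$ be the number of dropped terms in row $a$. Each of them gives an entry equal to $-1$. Choose $y$ uniformly at random, and let $x_a$ be the sign of $(Zy)_a$. Khintchine's inequality~\cite{Sza76} states that $\mathbb E|\langle z,y\rangle|\ge\|z\|_2/\sqrt2$ for every real vector $z$. Hence
\[
8\eps k^2\ge\sum_a\mathbb E|(Zy)_a|\ge\sum_a\sqrt{t_a/2}\ge\frac1{\sqrt{2k}}\sum_at_a.
\]
If $\sum_at_a\ge k^2/2$, this gives $k\ge1/(512\eps^2)$, a contradiction.
\end{proof}

\begin{thebibliography}{ACKQWZ16}\small
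\bibitem[ACKQWZ16]{ACKQWZ16} A. Andoni, J. Chen, R. Krauthgamer, B. Qin, D. Woodruff and Q. Zhang. On sketching quadratic forms. ITCS 2016.
\bibitem[BK96]{BK96} A. Bencz\'ur and D. Karger. Approximating $s$-$t$ minimum cuts in $\tilde O(n^2)$ time. STOC 1996.
\bibitem[CKN20]{CKN20} Y. Chen, S. Khanna and A. Nagda. Near-linear size hypergraph cut sparsifiers. FOCS 2020.
\bibitem[CWXZ25]{CWXZ25} V. Cohen-Addad, D. Woodruff, S. Xie and S. Zhou. Nearly space-optimal graph and hypergraph sparsification in insertion-only data streams. arXiv, 2025.
\bibitem[Fuj80]{Fuj80} S. Fujishige. Lexicographically optimal base of a polymatroid with respect to a weight vector. \emph{Math. Oper. Res.} 5, 1980.
\bibitem[IFF01]{IFF01} S. Iwata, L. Fleischer and S. Fujishige. A combinatorial strongly polynomial algorithm for minimizing submodular functions. \emph{J. ACM} 48, 2001.
\bibitem[JLLS23]{JLLS23} A. Jambulapati, J. R. Lee, Y. P. Liu and A. Sidford. Sparsifying sums of norms. FOCS 2023.
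\bibitem[KK24]{KK24} Y. Kenneth and R. Krauthgamer. Cut sparsification and succinct representation of submodular hypergraphs. ICALP 2024.
\bibitem[KL13]{KL13} J. Kelner and A. Levin. Spectral sparsification in the semi-streaming setting. \emph{Theory Comput. Syst.} 53, 2013.
\bibitem[KPPS17]{KPPS17} R. Kyng, J. Pachocki, R. Peng and S. Sachdeva. A framework for analyzing resparsification algorithms. SODA 2017.
\bibitem[KPS24]{KPS24} S. Khanna, A. Putterman and M. Sudan. Almost-tight bounds on preserving cuts in classes of submodular hypergraphs. ICALP 2024.
\bibitem[LM18]{LM18} P. Li and O. Milenkovic. Submodular hypergraphs: $p$-Laplacians, Cheeger inequalities and spectral clustering. ICML 2018.
\bibitem[LZ26]{LZ26} C. Liu and Y. Zhang. Rank-independent spectral hypergraph sparsification via global-dictionary chaining. arXiv:2607.09074, 2026.
\bibitem[OST23]{OST23} K. Oko, S. Sakaue and S. Tanigawa. Nearly tight spectral sparsification of directed hypergraphs. ICALP 2023.
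\bibitem[Qua24]{Qua24} K. Quanrud. Quotient sparsification for submodular functions. SODA 2024.
\bibitem[RY22]{RY22} A. Rafiey and Y. Yoshida. Sparsification of decomposable submodular functions. AAAI 2022.
\bibitem[Sch79]{Sch79} A. Schrijver. Matroids and linking systems. \emph{J. Combin. Theory Ser. B} 26, 1979.
\bibitem[Sri01]{Sri01} A. Srinivasan. Distributions on level-sets with applications to approximation algorithms. FOCS 2001.
\bibitem[Sza76]{Sza76} S. Szarek. On the best constants in the Khinchin inequality. \emph{Studia Math.} 58, 1976.
\bibitem[Top78]{Top78} D. Topkis. Minimizing a submodular function on a lattice. \emph{Oper. Res.} 26, 1978.
\end{thebibliography}

\end{document}
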